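# A short proof that the local Jacquet–Langlands correspondence preserves congruences modulo ℓ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mínguez and Sécherre proved that two integral ℓ-adic discrete series of $\mathrm{GL}_m(D)$ are congruent modulo ℓ if and only if their Jacquet–Langlands transfers to $\mathrm{GL}_n(F)$ are. We give a short proof in the same generality. The main new step is a criterion for congruence in terms of character values at ℓ-power powers of regular elements. The proof uses no types, no classification of modular representations for the non-split groups, and no counting of representations. Type theory enters only for $\mathrm{GL}_n(F)$, with coefficients of characteristic zero.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, with residual characteristic $p$, and let $\ell\neq p$ be a prime. Put $H=\mathrm{GL}_n(F)$. Let $G=\mathrm{GL}_m(D)$ be an inner form of $H$, and let $A$ be the multiplicative group of a central division $F$-algebra of dimension $n^2$.

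Write $R(G)^{\rm int}$ for the Grothendieck group of integral $\overline{\mathbf Q}_\ell$-representations of $G$ of finite length, and $r_\ell:R(G)^{\rm int}\to R(G,\overline{\mathbf F}_\ell)$ for reduction modulo ℓ. We write $\pi\equiv\pi'$ if $r_\ell(\pi)=r_\ell(\pi')$. We reprove the two main theorems of Mínguez and Sécherre.

**Theorem A** ([MS, Théorème 1.1]). *Two integral discrete series of $G$ are congruent modulo ℓ if and only if their Jacquet–Langlands transfers to $H$ are.*

**Theorem B** ([MS, Théorème 1.16]). *Let $\mathrm{LJ}$ be Badulescu's morphism from virtual representations of $H$ to those of $G$. There is a unique homomorphism $\overline{\mathrm{LJ}}:R(H,\overline{\mathbf F}_\ell)\to R(G,\overline{\mathbf F}_\ell)$ such that $\overline{\mathrm{LJ}}\circ r_\ell=r_\ell\circ\mathrm{LJ}$ on $R(H)^{\rm int}$.*

### Previous work

Vignéras and Dat [Da] defined Brauer characters on suitable regular elements that are compact modulo the centre. Dat deduced that congruences pass from $H$ to $A$. He also treated the converse for representations of $A$ with irreducible reduction.

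To my knowledge, the only proof of Theorems A and B in general is that of [MS]. It uses modular types for $\mathrm{GL}_m(D)$ to count the cuspidal representations in a congruence class. It then counts the congruence classes of bounded depth by means of endo-classes, computes the reductions of Speh representations of $\mathrm{GL}_m(D)$, and concludes by induction on a numerical invariant. Theorem B is deduced afterwards through determinantal identities.

### What is new

Call $\gamma\in G$ *regular* if its reduced characteristic polynomial is separable. Let $G^*$ be the set of $\gamma$ such that $\gamma^{\ell^k}$ is regular for all $k\ge0$. Let $\theta_x$ be the character of a virtual representation $x$.

**Theorem C.** *For $x\in R(G)^{\rm int}$, one has $r_\ell(x)=0$ if and only if, for every $\gamma\in G^*$,*
$$\theta_x(\gamma^{\ell^k})\longrightarrow 0\quad \ell\text{-adically as }k\to\infty .$$

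This condition is visibly preserved by a character identity. Hence congruences pass from $H$ to $G$ and from $G$ to $A$, and Theorem B follows. For Theorem A it remains to close the cycle
$$H\Longrightarrow G\Longrightarrow A\Longrightarrow H .$$
The last implication does not involve $G$. We prove it directly, with one family of test functions on $H$ (Proposition 5).

These two arguments replace all the steps of [MS] listed above, and no result of [MS] is used. The results we quote are stated in §2, §4.1 and §5. None of them compares congruences on two different inner forms.

The proof of Theorem C combines Brauer's lifting of eigenvalues with the method of Deligne and Casselman [De, Ca]. A related reduction to Levi subgroups, at the level of cocentres, appears in recent work of He [He]. The test functions of §4 are modelled on the virtual types that Dotto [Do] builds from [SZ] and Deligne–Lusztig characters. We use no result of [He] or [Do].

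## 2. Standard facts

Fix an isomorphism $\mathbf C\simeq\overline{\mathbf Q}_\ell$. Representations are smooth, and have coefficients in $\overline{\mathbf Q}_\ell$ unless stated otherwise. Cuspidal representations and discrete series (essentially square-integrable representations) are irreducible by convention.

**Characters** [HC, Le]. For an inner form of $H$, or a Levi subgroup of one, the trace of an irreducible representation $\pi$ is given by a locally integrable function $\theta_\pi$. This function is locally constant on the regular set, whose complement has measure zero.

**The correspondence** [DKV, Ro, Ba1]. The discrete series of two inner forms $\mathrm{GL}_m(D)$ and $\mathrm{GL}_{m'}(D')$ of $H$ are in bijection. The bijection $\pi\leftrightarrow\pi'$ is characterized by
$$(-1)^m\theta_\pi(\gamma)=(-1)^{m'}\theta_{\pi'}(\gamma')$$
for all regular $\gamma,\gamma'$ with the same characteristic polynomial. We write $\gamma\leftrightarrow\gamma'$ for such elements. The bijection preserves central characters and commutes with twisting by characters of $F^\times$. Every regular element of $G$ matches one of $H$. The regular elements of $A$ match exactly the elliptic regular elements of $G$.

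**Reduction** [Vi]. Reduction modulo ℓ commutes with parabolic induction, with integral twists, and with compact induction from open subgroups that are compact modulo the centre. A cuspidal representation is integral if and only if its central character is. Consequently a discrete series is integral if and only if its central character is, and this holds if and only if its cuspidal support is integral. So the correspondence preserves integrality.

The traces of distinct irreducible admissible $\overline{\mathbf F}_\ell$-representations are linearly independent as linear forms on the Hecke algebra.

**Teichmüller lifts.** Put $a_k=\ell^{k!}$. For $\alpha\in\overline{\mathbf Z}_\ell$, the sequence $\alpha^{a_k}$ converges to the Teichmüller lift of the residue of $\alpha$, the lift of $0$ being $0$. If $\alpha$ and $\alpha'$ have the same residue, then $\alpha^{\ell^k}-\alpha'^{\,\ell^k}\to0$.

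## 3. Proof of Theorem C

### 3.1. Adapted pairs

Write $G=\mathrm{Aut}_D(V)$. Call a pair $(g,K)$ *adapted* if there are

- a decomposition $V=V_1\oplus\dots\oplus V_s$ into $g$-stable $D$-subspaces,
- ultrametric $F$-norms on the $V_i$, and
- real numbers $0<c_1<\dots<c_s$ and $0<\varepsilon<1$,

such that
$$\|gv\|=c_i\|v\|\quad(v\in V_i),\qquad K=\{y\in G:\|y-1\|\le\varepsilon\}.$$
Here $V$ has the maximum norm and $\mathrm{End}_D(V)$ the operator norm. To *shrink* $K$ means to decrease $\varepsilon$. The resulting groups are normal in $K$ and form a basis of neighbourhoods of $1$.

Let $M=\prod\mathrm{Aut}_D(V_i)$, with centre $Z_M$. Let $N$ and $N^-$ be the upper and lower block unipotent groups. Let $K^+,K^0,K^-$ be the intersections of $K$ with $N,M,N^-$. We record three properties.

**(a)** The group $K$ is an open pro-$p$ group of isometries, and $K=K^+K^0K^-$ by Gaussian elimination. Conjugation by $g$ multiplies the norm on $\mathrm{Hom}_D(V_j,V_i)$ by $c_i/c_j$. So $g$ normalizes $K^0$. As $j\to+\infty$, the groups $g^{-j}K^+g^j$ increase to $N$ and the groups $g^{-j}K^-g^j$ decrease to $1$.

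**(b)** If $j\ge1$ and $h\in g^jK^0$, then $(h,K)$ is adapted, with the same $M$ and $N$. The eigenvalues of $h$ on $V_i$ have absolute value $c_i^j$. So $h$ is regular in $G$ if and only if it is regular in $M$.

**(c)** Some positive power of $g$ lies in $Z_MK^0$. Indeed, by (b) each $c_i$ has a power in $|F^\times|$. So a power of $g$ is the product of an element of $Z_M$ and an isometry, and $K^0$ has finite index in the compact group of isometries in $M$.

For a pro-$p$ subgroup $L$, let $e_L$ be its Haar measure of mass one.

**Lemma 1.** *Every $g\in G$ belongs to an adapted pair. The elements $ge_K$, with $(g,K)$ adapted, span the Hecke algebra of $G$ over $\overline{\mathbf F}_\ell$.*

*Proof.* Factor the characteristic polynomial of $g$ over $F$ as $\prod P_i$, where the roots of $P_i$ have absolute value $c_i$ and $c_1<\dots<c_s$. Put $V_i=\ker P_i(g)$. On $V_i$, some power of $g$ is a scalar times an operator $u$ such that $u$ and $u^{-1}$ are integral over $\mathcal O_F$. Therefore, starting from any ultrametric norm $\|\cdot\|_0$, the formula
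$$\|v\|=\sup_{j\in\mathbf Z}c_i^{-j}\|g^jv\|_0$$
defines a norm on $V_i$. These norms give an adapted pair $(g,K)$.

By (a), $\mathrm{Ad}(g)-1$ is invertible on the off-diagonal blocks. So the map $K\times gK^0\to G$, $(y,h)\mapsto yhy^{-1}$, is a submersion at $(1,g)$. Its image therefore contains an open neighbourhood $\Omega$ of $g$.

Let $K'$ be any shrinking of $K$. By (b) and the normality of $K'$ in $K$, the pair $(g',K')$ is adapted for every $g'\in\Omega$. An element of the Hecke algebra supported in $\Omega$ is a linear combination of such $g'e_{K'}$, with $K'$ small. A partition of unity finishes the proof. ∎

Given an adapted pair $(g,K)$, put $T=e_Kge_K$. For a virtual representation $x$, write its unnormalized Jacquet module as a finite sum $x_N=\sum n_\sigma\sigma$ of irreducible representations of $M$. The next lemma is due to Jacquet and Casselman [Ca]. We include its proof.

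**Lemma 2.** *For $j\geq1$, and for $h\in g^jK^0$ regular,*
$$\operatorname{tr}(T^j\mid x^K)=\sum n_\sigma\operatorname{tr}(g^j\mid\sigma^{K^0}),\tag{1}$$
$$\theta_x(h)=\sum n_\sigma\theta_\sigma(h).\tag{2}$$

*Proof.* We may assume that $x=\pi$ is irreducible. For $v\in\pi^K$, property (a) gives
$$T^jv=e_{K^+}g^jv=g^je_{g^{-j}K^+g^j}v .$$
Thus the projection $\pi^K\to(\pi_N)^{K^0}$ intertwines $T$ with $g$, and $T$ is nilpotent on its kernel.

The projection is onto. Indeed, lift $w\in(\pi_N)^{K^0}$ to a $K^0$-fixed vector $v$. For large $j$, the vector $g^jv$ is fixed by $K^0K^-$, so $e_Kg^jv$ projects to $g^jw$. The image of $\pi^K$ is finite-dimensional and $g$-stable, so it contains $w$. This proves (1).

For (2), apply (1) with exponent $1$ to the pair $(h,K)$, and shrink $K$. ∎

If $\Lambda$ is an invariant lattice in $\pi$, then $T$ preserves $\Lambda^K$. Taking $K$-invariants is exact and commutes with reduction, because $K$ is pro-$p$. Hence:

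**(d)** For $\pi$ integral, the eigenvalues of $T$ on $\pi^K$ lie in $\overline{\mathbf Z}_\ell$. They reduce, with multiplicities, to the eigenvalues of $T$ on $r_\ell(\pi)^K$.

### 3.2. The condition is necessary

Suppose that $r_\ell(x)=0$. Let $\gamma\in G^*$, and choose an adapted pair $(\gamma,K)$.

Let $u$ be the ratio of two distinct eigenvalues of $\gamma$ in the same block, so that $|u|=1$. The sequence $|u^{\ell^k}-1|$ never vanishes. Once it is less than $1$ it is constant, because $\ell\ne p$. So it is bounded away from $0$. Together with (c), this shows that the $\gamma^{\ell^k}$ lie in a set of regular elements of $M$ that is compact modulo $Z_M$.

Each $\sigma$ has a central character. We can therefore shrink $K$ so that each $\theta_\sigma$ is constant on every coset $\gamma^{\ell^k}K^0$. Lemma 2 then gives
$$\theta_x(\gamma^{\ell^k})=\operatorname{tr}(T^{\ell^k}\mid x^K)\qquad\text{for all }k.$$
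Write $x=\pi-\pi'$ with $\pi\equiv\pi'$. By (d), the eigenvalues of $T$ on $\pi^K$ and on $\pi'^K$ can be matched in congruent pairs. So the right side tends to $0$.

### 3.3. The condition is sufficient

Assume the condition of Theorem C, and let $(g,K)$ be any adapted pair. By (c), we can write $g^{ae}\in zK^0$, where $z\in Z_M$, $a$ is a power of ℓ, and $e$ is prime to ℓ. We claim that
$$\operatorname{tr}(T^{aa_k}\mid x^K)\longrightarrow0.\tag{3}$$

By local integrability, $\operatorname{tr}(g^a\mid\sigma^{K^0})$ is the mean of $\theta_\sigma$ over $g^aK^0$. Consider this mean as a linear form on the finite-dimensional span of the $\theta_\sigma$. It vanishes on the common kernel of the evaluations at regular points of $g^aK^0$, so it is a finite linear combination of them. Thus there are regular elements $h_1,\dots,h_t\in g^aK^0$ and scalars $\lambda_1,\dots,\lambda_t$ such that
$$\operatorname{tr}(g^a\mid\sigma^{K^0})=\sum_i\lambda_i\theta_\sigma(h_i)\qquad\text{for every }\sigma\text{ occurring in }x_N.\tag{4}$$

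For large $k$ we have $a_k=1+eb_k$, where the $b_k$ are integers tending to $0$ in $\mathbf Z_p$. Write $h_i^e=zu_i$ with $u_i\in K^0$. Then
$$h_i^{a_k}=z^{b_k}h_iu_i^{b_k},$$
and $u_i^{b_k}\to1$ because $K^0$ is pro-$p$. So $h_i^{a_k}$ is regular for large $k$. An element with a regular power is regular, hence $h_i\in G^*$.

Let $\omega_\sigma$ be the central character of $\sigma$. For large $k$ we obtain
$$\theta_\sigma(h_i^{a_k})=\omega_\sigma(z)^{b_k}\theta_\sigma(h_i),\qquad
\operatorname{tr}(g^{aa_k}\mid\sigma^{K^0})=\omega_\sigma(z)^{b_k}\operatorname{tr}(g^a\mid\sigma^{K^0}).$$
Multiply (4) by $n_\sigma\omega_\sigma(z)^{b_k}$ and sum over $\sigma$. By Lemma 2,
$$\operatorname{tr}(T^{aa_k}\mid x^K)=\sum_i\lambda_i\theta_x(h_i^{a_k})$$
for large $k$. The right side tends to $0$ by hypothesis, which proves (3).

Now suppose that $r_\ell(x)\neq0$. Write $r_\ell(x)=\ell^vy$, with $y$ not divisible by ℓ in the free abelian group $R(G,\overline{\mathbf F}_\ell)$. Define a homomorphism
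$$\beta:R(G,\overline{\mathbf F}_\ell)\to\overline{\mathbf Z}_\ell$$
by summing the Teichmüller lifts of the eigenvalues of $T^a$ on $K$-invariants. By (d) and (3), $\beta(r_\ell(x))=0$. Since $\overline{\mathbf Z}_\ell$ is torsion-free, $\beta(y)=0$. Reducing to $\overline{\mathbf F}_\ell$, and using that $a$ is a power of ℓ, we get
$$0=\operatorname{tr}(T^a\mid y^K)=\operatorname{tr}(T\mid y^K)^a.$$

Thus the trace of $y$ vanishes on $ge_K$ for every adapted pair. By Lemma 1 it vanishes identically. By linear independence of traces, every coefficient of $y$ is divisible by ℓ. This contradiction proves Theorem C. ∎

**Corollary 3.** *Let $G,G'$ be inner forms of $H$ such that every regular element of $G'$ matches one of $G$. Let $x\in R(G)^{\rm int}$ and $x'\in R(G')^{\rm int}$ satisfy $\theta_{x'}(\gamma')=\pm\theta_x(\gamma)$ whenever $\gamma\leftrightarrow\gamma'$. If $r_\ell(x)=0$, then $r_\ell(x')=0$.*

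*Proof.* Let $\gamma'\in G'^*$ and choose $\gamma\leftrightarrow\gamma'$. Then $\gamma\in G^*$, and $\gamma^{\ell^k}\leftrightarrow\gamma'^{\,\ell^k}$ for all $k$. Apply Theorem C to both groups. ∎

## 4. From the division algebra to the split group

### 4.1. Facts about split general linear groups

**(D) Density** [Ka]. If $f\in C_c^\infty(H)$ has trace zero on all properly parabolically induced representations of finite length, then its orbital integrals vanish at all non-elliptic regular elements. This is Kazhdan's density theorem, applied to the constant terms of $f$.

**(S) Segments.** Let $\rho$ be a cuspidal representation of some $\mathrm{GL}_b(F)$, and put $\nu=|\det|$. The induced representation $\rho\times\rho\nu\times\dots\times\rho\nu^{r-1}$ has a unique irreducible subrepresentation $Z(\rho,r)$ and a unique irreducible quotient $\mathrm{St}(\rho,r)$. The discrete series are the $\mathrm{St}(\rho,r)$. The normalized Jacquet module of $\mathrm{St}(\rho,r)$ on $\mathrm{GL}_b(F)^r$ is $\rho\nu^{r-1}\otimes\dots\otimes\rho$, and
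$$\sum_{j=0}^r(-1)^jZ(\rho,j)\times\mathrm{St}(\rho\nu^j,r-j)=0$$
in the Grothendieck group [Ze].

If $\rho$ is integral, then $r_\ell(\rho)$ is irreducible [Vi, III.1.1], and $r_\ell(Z(\rho,r))$ depends only on $r_\ell(\rho)$ and $r$ [MS1, Théorème 9.39]. By the displayed identity and induction on $r$,
$$\rho\equiv\rho'\ \Longrightarrow\ \mathrm{St}(\rho,r)\equiv\mathrm{St}(\rho',r).\tag{5}$$

**(T) Types in characteristic zero.** Let $\rho_1$ be a cuspidal representation of some $\mathrm{GL}_b(F)$. A simple character contained in $\rho_1$ provides a finite extension $E/F$, with residue field $\mathbf k$, and the following data for each $t\geq1$:

- a compact open subgroup $J_t$ of $\mathrm{GL}_{t[E:F]}(F)$, normalized by $E^\times$;
- an open normal pro-$p$ subgroup $J^1_t$ of $J_t$, with $J_t/J_t^1=\mathrm{GL}_t(\mathbf k)$ and $E^\times J_t/J^1_t=\varpi_E^{\mathbf Z}\times\mathrm{GL}_t(\mathbf k)$;
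- an irreducible representation $\kappa_t$ of $J_t$ (a β-extension), which we extend to a representation of $E^\times J_t$ with finite image.

In depth zero, $E=F$, $J_t=\mathrm{GL}_t(\mathcal O_F)$ and $\kappa_t=1$.

For a representation $\pi$ of $\mathrm{GL}_{t[E:F]}(F)$, put $\Phi(\pi)=\mathrm{Hom}_{J^1_t}(\kappa_t,\pi)$. This is a representation of $\mathrm{GL}_t(\mathbf k)$. Put $\Phi=0$ in degrees not divisible by $[E:F]$. The functor $\Phi$ is exact and unchanged by unramified twists. For a compatible choice of the $\kappa_t$, the following hold.

**(T1)** On Grothendieck groups, $\Phi$ carries parabolic induction and Jacquet functors to Harish-Chandra induction and restriction. See [SZ, §5], [MS2, §5] and [SS, Theorem 5.6].

**(T2)** We have $\Phi(\rho_1)\ne0$. If $\rho$ is cuspidal and $\sigma=\Phi(\rho)\ne0$, then $\sigma$ is irreducible and cuspidal, and $\rho$ is an unramified twist of $\text{c-Ind}_{E^\times J_t}(\kappa_t\otimes\sigma)$. Here $\varpi_E$ acts trivially on $\sigma$. See [BK, Chapters 6 and 8] and [MS2, Lemme 5.3].

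**(G) Finite general linear groups** ([Gr]; [DM, Chapters 11–15]). Let $\mathbf k_t$ be the extension of $\mathbf k$ of degree $t$. Let ${}^*R$ denote Deligne–Lusztig restriction from class functions on $\mathrm{GL}_t(\mathbf k)$ to functions on the elliptic torus $\mathbf k_t^\times$.

**(G1)** For $\zeta\in\mathbf k_t^\times$, the value $({}^*R\,y)(\zeta)$ is a linear combination of the $y(\zeta u)$, where $u$ is unipotent and commutes with $\zeta$. The coefficients do not depend on $y$. Moreover ${}^*R$ kills characters induced from proper parabolic subgroups by Harish-Chandra induction.

**(G2)** The cuspidal representations $\sigma_\xi$ of $\mathrm{GL}_s(\mathbf k)$ are indexed by the Galois orbits of size $s$ of characters $\xi$ of $\mathbf k_s^\times$. If $y$ is an irreducible constituent of multiplicity one in $\sigma_\xi\times\dots\times\sigma_\xi$ ($r$ factors), then
$${}^*R\,y=\pm\sum_{\xi'\text{ conjugate to }\xi}\xi'\circ\mathrm N_{\mathbf k_{rs}/\mathbf k_s}.$$

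**(G3)** If two such characters $\xi_1,\xi_2$ agree on elements of order prime to ℓ, then $\sigma_{\xi_1}\equiv\sigma_{\xi_2}$. Indeed, by the character formula, the two representations have the same trace on elements of order prime to ℓ.

### 4.2. Unramified twists

**Lemma 4.** *Let $\tau$ be an integral irreducible representation of $A$. Let $\chi$ be an integral unramified character with $\tau\chi\equiv\tau$. Then there is an unramified character $\chi_0\equiv\chi$ with $\tau\chi_0\simeq\tau$.*

*Proof.* Let $U$ be the unit group of the maximal order, $U^1$ its pro-$p$ radical, and $\varpi$ a uniformizer of the division algebra. The groups $A/U$ and $U/U^1$ are cyclic.

Let $\sigma$ be an irreducible constituent of $\tau|_U$, and let $B=\varpi^{f\mathbf Z}U$ be its stabilizer in $A$. By Clifford theory, $\tau=\mathrm{Ind}_B^A\Sigma$ for an extension $\Sigma$ of $\sigma$. Also $\sigma|_{U^1}$ is multiplicity-free, and $U$ permutes its constituents transitively. These constituents remain irreducible and distinct modulo ℓ. So the reduction $\bar\sigma$ is irreducible, and hence so is $\bar\Sigma$.

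Restricting $\tau\chi\equiv\tau$ to $B$ shows that $\bar\Sigma\bar\chi\simeq\bar\Sigma^a$ for some $a\in A$. In particular $a$ stabilizes $\bar\sigma$. Since $\langle B,a\rangle/U$ is cyclic, $\bar\sigma$ extends to $\langle B,a\rangle$. The restriction of this extension to $B$ differs from $\bar\Sigma$ by a character of $B/U$, and $a$ fixes every such character. Hence $\bar\Sigma^a\simeq\bar\Sigma$.

Thus $\bar\Sigma\bar\chi\simeq\bar\Sigma$. By Schur's lemma for $\bar\sigma$, this isomorphism is a scalar, so $\bar\chi$ is trivial on $B$. Therefore $\chi(\varpi)$ is congruent to an $f$-th root of unity. Take that root as $\chi_0(\varpi)$. Then $\chi_0$ is trivial on $B$, so $\tau\chi_0\simeq\tau$. ∎

### 4.3. Congruences pass from $A$ to $H$

**Proposition 5.** *Let $\pi_1,\pi_2$ be integral discrete series of $H$, with transfers $\tau_1,\tau_2$ to $A$. If $\tau_1\equiv\tau_2$, then $\pi_1\equiv\pi_2$.*

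*Proof.* Write $\pi_i=\mathrm{St}(\rho_i,r_i)$. Take the data (T) attached to $\rho_1$, and put $t=n/[E:F]$. Let $S$ be the subgroup of elements of order prime to ℓ in $\mathbf k_t^\times$.

*Step 1: the functions ${}^*R\,\Phi(\pi_1)$ and ${}^*R\,\Phi(\pi_2)$ agree on $S$.*

Call an element of $H$ or $A$ an *ℓ′-element* if it topologically generates a compact group of pro-order prime to ℓ. An elliptic regular ℓ′-element $\gamma\in H$ matches an ℓ′-element $\delta\in A$, since $F[\gamma]\simeq F[\delta]$. The eigenvalues of $\tau_i(\delta)$ are roots of unity of order prime to ℓ, so they are determined by $r_\ell(\tau_i)$. Hence
$$\theta_{\pi_1}(\gamma)=\theta_{\pi_2}(\gamma)\quad\text{for all elliptic regular ℓ′-elements }\gamma.\tag{6}$$

Fix $\zeta\in S$. Since $\Phi(\pi)=(\kappa_t^\vee\otimes\pi)^{J_t^1}$, the trace of $j\in J_t$ on $\Phi(\pi)$ is the trace on $\pi$ of a fixed function supported on $jJ_t^1$. By (G1), there is therefore an $f\in C_c^\infty(H)$ with
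$$\operatorname{tr}\pi(f)=({}^*R\,\Phi(\pi))(\zeta)\quad\text{for all }\pi\text{ of finite length},$$
and $f$ is supported on the preimages in $J_t$ of the elements $\zeta u$. These preimages consist of ℓ′-elements, because $\zeta u$ has order prime to ℓ and $J_t^1$ is pro-$p$.

By (T1) and (G1), $f$ has trace zero on properly induced representations. By (D), its regular orbital integrals are therefore supported on elliptic ℓ′-elements. Weyl's integration formula and (6) give $\operatorname{tr}\pi_1(f)=\operatorname{tr}\pi_2(f)$.

*Step 2: we have $r_1=r_2$, and $\rho_2\equiv\rho_1\chi$ for an integral unramified character $\chi$.*

Suppose that $\Phi(\rho_i)\ne0$, as is the case for $i=1$. By (T2), $\Phi(\rho_i)$ is a cuspidal representation $\sigma_{\xi_i}$ of $\mathrm{GL}_{s_i}(\mathbf k)$, where $r_is_i=t$. By (T1) and (S), the representation $\Phi(\pi_i)$ is contained in $\sigma_{\xi_i}^{\times r_i}$, and its Harish-Chandra restriction to $\mathrm{GL}_{s_i}(\mathbf k)^{r_i}$ is $\sigma_{\xi_i}^{\otimes r_i}$. By Frobenius reciprocity, it is an irreducible constituent of multiplicity one. So (G2) gives
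$${}^*R\,\Phi(\pi_i)=\pm\sum_{\xi'\text{ conjugate to }\xi_i}\xi'\circ\mathrm N_{\mathbf k_t/\mathbf k_{s_i}}.\tag{7}$$
The value of this function at $1$ is $\pm s_i$.

Step 1 at $\zeta=1$ now shows that $\Phi(\pi_2)\ne0$. By (T1), $\Phi(\rho_2)\neq0$, so (7) also holds for $i=2$. Comparing the values at $1$, we find that the signs agree and that $s_1=s_2$. Call this integer $s$. In particular $r_1=r_2$.

By Step 1 and the linear independence of the characters of $S$, we may replace $\xi_2$ by a conjugate so that $\xi_1\circ\mathrm N=\xi_2\circ\mathrm N$ on $S$. The norm maps $S$ onto the prime-to-ℓ part of $\mathbf k_s^\times$. So $\sigma_{\xi_1}\equiv\sigma_{\xi_2}$ by (G3).

It follows that the two representations $\text{c-Ind}_{E^\times J_s}(\kappa_s\otimes\sigma_{\xi_i})$ are congruent. By (T2), $\rho_i$ is the twist of the $i$-th one by an unramified character $\chi_i$. Comparing central characters shows that $\chi_i$ is integral. Take $\chi=\chi_2\chi_1^{-1}$.

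*Step 3: removing the twist.*

By Step 2 and (5), $\pi_2\equiv\pi_1\chi$. Corollary 3, applied to $(H,A)$, gives $\tau_2\equiv\tau_1\chi$. Hence $\tau_1\chi\equiv\tau_1$.

Lemma 4 provides $\chi_0\equiv\chi$ with $\tau_1\chi_0\simeq\tau_1$. The correspondence commutes with twisting, so $\pi_1\chi_0\simeq\pi_1$. Therefore
$$\pi_2\equiv\pi_1\chi\equiv\pi_1\chi_0\simeq\pi_1.\qquad∎$$

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** Let $\pi'_1,\pi'_2$ be integral discrete series of $G$. Let $\pi_1,\pi_2$ be their transfers to $H$, and $\tau_1,\tau_2$ their transfers to $A$. Then
$$\pi_1\equiv\pi_2\ \Longrightarrow\ \pi'_1\equiv\pi'_2\ \Longrightarrow\ \tau_1\equiv\tau_2\ \Longrightarrow\ \pi_1\equiv\pi_2 .$$
The first two implications are Corollary 3 for $(H,G)$ and $(G,A)$, applied to the differences of the two representations. The third is Proposition 5. ∎

**Proof of Theorem B.** The morphism $\mathrm{LJ}$ sends a product of discrete series to the product of their transfers when these all exist, and to $0$ otherwise. It satisfies $\theta_{\mathrm{LJ}(x)}(\gamma')=(-1)^{n-m}\theta_x(\gamma)$ for $\gamma\leftrightarrow\gamma'$ [Ba2, §3].

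An integral irreducible representation of $H$ has integral cuspidal support (see [MS1, §1.2]). It is therefore a $\mathbf Z$-linear combination of products of integral discrete series. So $\mathrm{LJ}$ maps $R(H)^{\rm int}$ into $R(G)^{\rm int}$.

By Corollary 3, $\mathrm{LJ}$ maps $\ker r_\ell$ into $\ker r_\ell$. The map $r_\ell$ is surjective for $H$ ([Da, §2]; [MS1, Théorème 9.40]). Hence $\mathrm{LJ}$ descends uniquely to $R(H,\overline{\mathbf F}_\ell)$. ∎
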